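\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Kol}{\mathrm{Kol}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator*{\wlim}{\mathit{w}^{*}-lim}
\DeclareMathOperator*{\Ave}{Ave}

\begin{document}

\title[Weak$^*$-fpp under all renormings]{Weak$^*$ Fixed Point Property under All Renormings of a Nonreflexive Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a separable nonreflexive Banach space $X$ such that $Y^*$ has the $w^*$-fixed point property for nonexpansive mappings whenever $Y$ is isomorphic to $X$. Thus the stability constant of the $w^*$-fixed point property, which never exceeds $2$ for a predual of $\ell_1$, can be infinite outside the class of reflexive spaces. The example follows from a fixed point theorem whose assumptions are invariant under isomorphisms. Its proof uses no minimal invariant sets and rests on a concentration property of Lipschitz maps into dual spaces not containing $c_0$. In the last section we also show that the restriction to dual norms is essential: every nonreflexive space has an equivalent norm, with distortion at most $2+\varepsilon$, that fails the fixed point property.
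\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Let $X$ be a real Banach space with closed unit ball $B_X$. A mapping $T$ of a set $C\subset X$ into itself is nonexpansive if it is $1$-Lipschitz. The space $X$ has the fixed point property (fpp) if such a mapping has a fixed point whenever $C$ is nonempty, bounded, closed and convex. The dual $X^*$ has the $\sigma(X^*,X)$-fpp, or $w^*$-fpp, if the same holds for its nonempty convex $w^*$-compact subsets.

The $w^*$-fpp depends both on the predual and on the norm. Karlovitz \cite{Karlovitz} proved it for $\ell_1=c_0^*$. Lim \cite{Lim} destroyed it by a renorming with distortion $2$, and Soardi \cite{Soardi} showed that it survives every smaller distortion. Soardi keeps the topology $\sigma(\ell_1,c_0)$ and allows all equivalent norms on $\ell_1$. Casini, Miglierina, Piasecki and Popescu \cite{CMPP1} proposed to perturb the predual instead, so that every space involved is a dual space with its own $w^*$-topology. They characterized the preduals of $\ell_1$ for which the $w^*$-fpp is stable in this sense. In \cite{CMPP2} they considered, for $X^*$ with the $w^*$-fpp, the constant
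\[
\gamma^*(X)=\sup\left\{\gamma\geq 1: Y^* \text{ has the } \sigma(Y^*,Y)\text{-fpp whenever } d(X,Y)\leq\gamma\right\},
\]
where $d$ is the Banach--Mazur distance. For a predual of $\ell_1$ they found $\gamma^*(X)=2/(1+r)$, where $r$ is the supremum of the norms of the $w^*$-limit points of $\mathrm{ext}\,B_{\ell_1}$.

At the other extreme stands the recent theorem of OpenAI \cite{OpenAI} that every reflexive space has the fpp. It gives $\gamma^*(X)=\infty$ for all reflexive $X$, and it raises the question whether unlimited stability characterizes reflexivity. Nonreflexive spaces with the fpp for one particular norm have been known since the work of Lin \cite{Lin}. For weakly compact sets, Barroso \cite{Barroso} has shown that all renormings of $c_0$ have the corresponding fixed point property. Neither result answers the question, which concerns all norms at once and sets that need not be weakly compact.

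Our main result (Theorem \ref{thm:main}) gives a negative answer: \emph{there is a separable nonreflexive space $X$ with $\gamma^*(X)=\infty$}. In fact, $Y^*$ has the $\sigma(Y^*,Y)$-fpp as soon as $Y^*$ is isomorphic to $X^*$. So, unlike in $\ell_1$, neither the norm nor the predual matters. To our knowledge this is the first nonreflexive example of this kind.

The idea can be seen in Lim's mapping, which takes the mass that has escaped to infinity and puts it back in the first coordinate. We imitate this for an arbitrary nonexpansive mapping, by alternating $w^*$-limits and resolvents. Both operations are nonexpansive for a dual norm. When they are repeated, they carry estimates that hold only at infinity to fixed positions in the space. Our space $X^*$ is a James space built over Tsirelson's space. At infinity it behaves like the summing basis of $c_0$, but it does not contain $c_0$, and this conflict forces a fixed point.

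Section \ref{sec:conc} contains the concentration theorem through which the absence of $c_0$ is used. Its interlacing arguments are inspired by Kalton \cite{Kalton}. In Section \ref{sec:fpp} we prove the fixed point theorem. There we borrow the decomposition of a map into null differences from Kalton and Randrianarivony \cite{KR}, and the scheme of the final iteration from \cite{Soardi}. Compositions of resolvents and convex combinations are also central in \cite{OpenAI,Barroso}, but we use no result of those papers in the proof. Section \ref{sec:ex} presents the example and two limitations. If $X$ is separable and $X^*$ contains $\ell_1$, then the $w^*$-fpp fails within distance $2+\varepsilon$ of $X$. If stability is understood in Soardi's sense, the same bound holds for every separable nonreflexive $X$. Hence the two notions of stability compared in \cite{CMPP1} are really different.

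We end this section with some notation. A free ultrafilter $\U$ on $\N$ is fixed throughout. For a bounded function $f:\N^n\to\mathbb{R}$ we put
\[
\Lim f=\lim_{m_1\to\U}\cdots\lim_{m_n\to\U}f(m_1,\dots,m_n).
\]
This is the limit along an ultrafilter on $\N^n$ that contains the set of strictly increasing $n$-tuples. It does not change if we insert variables on which $f$ does not depend.

An \emph{$n$-array} is a bounded map $G:\N^n\to X^*$; a $0$-array is a vector. For $n\geq1$ we define the $(n-1)$-array $EG$ by
\[
EG(m_1,\dots,m_{n-1})=\wlim_{m_n\to\U}G(m_1,\dots,m_n).
\]
Since a dual norm is $w^*$-lower semicontinuous,
\begin{equation}\label{eq:lsc}
\Lim\|EG\|\leq\Lim\|G\|.
\end{equation}
A \emph{null tree} of length $n$ is a sequence $v_1,\dots,v_n$, where $v_l$ is an $l$-array and $Ev_l=0$. We regard $v_l$ as a function of the first $l$ among the variables $m_1,\dots,m_n$. The \emph{differences} of an $n$-array $G$ are the arrays $d_l=E^{n-l}G-E^{n-l+1}G$. They form a null tree, and
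\begin{equation}\label{eq:diff}
d_1+\dots+d_j=E^{n-j}G-E^nG\qquad(1\leq j\leq n).
\end{equation}

\section{A concentration property of Lipschitz maps into dual spaces}\label{sec:conc}

No fixed points appear in this section. For a finitely supported signed measure $\mu$ on $\N$ we consider the Kolmogorov norm
\[
\|\mu\|_{\Kol}=\max_n|\mu([1,n])|.
\]
We denote by $\Delta$ the set of finitely supported probability measures on $\N$ with the induced metric, and we put
\[
u(n_1,\dots,n_k)=\frac1k(\delta_{n_1}+\dots+\delta_{n_k})\in\Delta .
\]
For a bounded function $f:\Delta\to\mathbb{R}$ let
\[
\lim_b f(b)=\lim_{J\to\U}\Lim f(u(n_1,\dots,n_J)).
\]
This is the limit along an ultrafilter on $\Delta$ which contains, for each $n$, the set of measures supported in $[n,\infty)$. In this section all limits in the variables $b,b'$ are taken along this ultrafilter.

\begin{lem}\label{lem:ramp}
Let $f:\Delta\to\mathbb{R}$ be $L$-Lipschitz. For a probability vector $t=(t_1,\dots,t_p)$ put $f[t]=\Lim f\left(\sum_it_i\delta_{n_i}\right)$. Then
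\begin{enumerate}
\item[(a)] $|f[t]-\lim_bf(b)|\leq L\max_it_i$;
\item[(b)] $\lim_b\lim_{b'}f(\alpha b+(1-\alpha)b')=\lim_bf(b)$ for every $\alpha\in[0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t,t'$ be probability vectors with all entries at most $\delta$. Merge the two lists of variables, always taking the next variable from a list whose accumulated weight is the smaller one. The two accumulated weights then never differ by more than $\delta$. If the merged variables take increasing values, the two corresponding measures are therefore at distance at most $\delta$. Taking $\Lim$ in the merged variables gives $|f[t]-f[t']|\leq L\delta$. To get (a), take $t'=(1/J,\dots,1/J)$ and let $J\to\U$.

For (b), fix $J$ and put $g(b)=\Lim f(\alpha b+(1-\alpha)u(n_1,\dots,n_J))$. By (a), $g(b)$ is within $L/J$ of the inner limit in (b). The function $g$ is $L$-Lipschitz. So, by (a) again, $\lim_bg(b)$ is within $L/J$ of $f[t]$, where $t$ consists of $J$ entries $\alpha/J$ followed by $J$ entries $(1-\alpha)/J$. Finally, $f[t]$ is within $L/J$ of $\lim_bf(b)$. Since $J$ is arbitrary, (b) follows.
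\end{proof}

The next theorem says that, along finely spread measures, a Lipschitz map hardly distinguishes $w^*$-limits from weak limits.

\begin{thm}\label{thm:conc}
Suppose that $X^*$ contains no isomorphic copy of $c_0$. Let $F:\Delta\to X^*$ be $L$-Lipschitz, and let $W$ be the $k$-array $W(n_1,\dots,n_k)=F(u(n_1,\dots,n_k))$. Then, for every $\Lambda\in X^{**}$ and $1\leq j\leq k$,
\[
\left|\Lim\Lambda\left(E^{k-j}W-E^kW\right)\right|\leq\frac{3L\|\Lambda\|}{k}.
\]
\end{thm}

\begin{proof}
We may assume that $\|\Lambda\|=1$. The proof has four steps.

\textbf{Step 1.} (\emph{Extension of $F$.}) For a finitely supported positive measure $a$ of mass $|a|\leq1$, put
\[
F(a)=\wlim_bF(a+(1-|a|)b).
\]
This agrees with the given map on $\Delta$. If $b$ is supported to the right of $a$ and $a'$, then $\|a-a'+(|a'|-|a|)b\|_{\Kol}=\|a-a'\|_{\Kol}$. Hence the extension is still $L$-Lipschitz. Lemma \ref{lem:ramp}(b), applied after evaluation at each $x\in X$, gives
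\begin{equation}\label{eq:mart}
\wlim_bF(a+\beta b)=F(a)\qquad(0\leq\beta\leq1-|a|).
\end{equation}
For the same $a$ and $\beta$ we define
\[
\kappa(a,\beta)=\lim_b\Lambda(F(a+\beta b))-\Lambda(F(a)).
\]
The function $\kappa$ is Lipschitz and $\kappa(a,0)=0$. By Lemma \ref{lem:ramp}(b),
\begin{equation}\label{eq:add}
\lim_b\kappa(a+\beta b,\gamma-\beta)=\kappa(a,\gamma)-\kappa(a,\beta)\qquad(0\leq\beta\leq\gamma\leq1-|a|).
\end{equation}
We claim that
\begin{equation}\label{eq:kappa}
\kappa(0,\gamma)=0\qquad(0\leq\gamma\leq1).
\end{equation}
Suppose not. After changing the sign of $\Lambda$ if necessary, there are $\gamma_0\in(0,1]$ and $\theta>0$ with $\kappa(0,\gamma_0)>\theta\gamma_0$.

\textbf{Step 2.} (\emph{A sequence of cubes.}) We choose inductively numbers $\beta_j>0$, vectors $x_j\in B_X$, and measures $b_1,b_1',b_2,b_2',\ldots\in\Delta$, each supported to the right of the preceding one. At stage $n$ we put
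\[
\gamma_n=\gamma_0-\sum_{j=1}^n\beta_j,\qquad Q_n=\prod_{j=1}^n[0,\beta_j],\qquad
a_n(\xi)=\sum_{j=1}^n\left(\xi_jb_j+(\beta_j-\xi_j)b_j'\right)
\]
for $\xi\in Q_n$. Let $\xi^{j,1}$ and $\xi^{j,0}$ be obtained from $\xi$ by setting the $j$-th coordinate equal to $\beta_j$ and to $0$, respectively. Write $\Ave$ for the average with respect to Lebesgue measure, and let
\[
w_j^n=\frac1{\beta_j}\Ave_{\xi\in Q_n}\left(F(a_n(\xi^{j,1}))-F(a_n(\xi^{j,0}))\right)\qquad(j\leq n).
\]
We require $\gamma_n>0$ and
\begin{equation}\label{eq:ind}
\Ave_{\xi\in Q_n}\kappa(a_n(\xi),\gamma_n)>\theta\gamma_n,\qquad w_j^n(x_j)>\theta\quad(j\leq n).
\end{equation}
This holds for $n=0$, where $Q_0$ is a point and $a_0=0$.

Assume that it holds for $n$. The function
\[
\chi(t)=\Ave_{\xi\in Q_n}\kappa(a_n(\xi),t)-\theta t
\]
is continuous on $[0,\gamma_n]$, and $\chi(0)=0<\chi(\gamma_n)$. Choose $\beta=\beta_{n+1}\in(0,\gamma_n)$ with $\chi(\beta)=\chi(\gamma_n)/2$. For the moment we treat $b=b_{n+1}$ and $b'=b'_{n+1}$ as variables. The integrands below are Lipschitz in $\xi$, uniformly in $b$ and $b'$, so limits commute with averages. By Lemma \ref{lem:ramp}(b) and \eqref{eq:add},
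\begin{equation}\label{eq:first}
\lim_b\lim_{b'}\Ave_{\xi\in Q_{n+1}}\kappa(a_{n+1}(\xi),\gamma_{n+1})
=\chi(\gamma_n)-\chi(\beta)+\theta\gamma_{n+1}>\theta\gamma_{n+1}.
\end{equation}
Two applications of \eqref{eq:mart} give
\begin{equation}\label{eq:second}
\lim_b\lim_{b'}w_j^{n+1}(x_j)=w_j^n(x_j)>\theta\qquad(j\leq n).
\end{equation}
Again by \eqref{eq:mart}, the $w^*$-limit of $w_{n+1}^{n+1}$ in the variable $b'$ is
\[
w(b)=\frac1\beta\Ave_{\xi\in Q_n}\left(F(a_n(\xi)+\beta b)-F(a_n(\xi))\right),
\]
and $\lim_b\Lambda(w(b))=\theta+\chi(\beta)/\beta>\theta$.

We can therefore fix $b$, supported to the right of all the previous measures, so that $\|w(b)\|>\theta$ and the inner limits in \eqref{eq:first} and \eqref{eq:second} exceed $\theta\gamma_{n+1}$ and $\theta$, respectively. Next we fix $x_{n+1}\in B_X$ with $w(b)(x_{n+1})>\theta$. Then a suitable $b'$, supported to the right of $b$, gives \eqref{eq:ind} for $n+1$.

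\textbf{Step 3.} (\emph{A copy of $c_0$.}) The measures $b_j-b_j'$ have total mass zero and successive supports. Hence
\[
\|a_n(\xi)-a_n(\xi')\|_{\Kol}=\max_j|\xi_j-\xi_j'|.
\]
For $x\in B_X$, the function $g(\xi)=F(a_n(\xi))(x)$ is thus $L$-Lipschitz for the maximum norm. By Rademacher's theorem, $|\sum_jc_j\partial_jg|\leq L\max_j|c_j|$ almost everywhere, for all scalars $c_j$. The average of $\partial_jg$ over $Q_n$ is $w_j^n(x)$. Consequently
\[
\Big\|\sum_{j=1}^nc_jw_j^n\Big\|\leq L\max_j|c_j|.
\]
The vectors $w_j=\wlim_{n\to\U}w_j^n$ satisfy the same estimate, and $\|w_j\|\geq\theta$ by \eqref{eq:ind}. So the series $\sum_jw_j$ is weakly unconditionally Cauchy and does not converge. By the Bessaga--Pe{\l}czy\'nski theorem \cite[Proposition 2.e.4]{LT}, $X^*$ contains $c_0$. This contradiction proves \eqref{eq:kappa}.

\textbf{Step 4.} (\emph{Conclusion.}) Let $0\leq j\leq k$ and $a=\frac1k(\delta_{n_1}+\dots+\delta_{n_j})$. Then
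\[
\|E^{k-j}W(n_1,\dots,n_j)-F(a)\|\leq L/k.
\]
This is trivial for $j=k$. For $j<k$ it follows from Lemma \ref{lem:ramp}(a), applied to the $L(k-j)/k$-Lipschitz functions $b\mapsto F(a+\frac{k-j}kb)(x)$ with $x\in B_X$. In particular, $\|E^kW-F(0)\|\leq L/k$. For $j\geq1$, Lemma \ref{lem:ramp}(a) applied to $b\mapsto\Lambda(F(\frac jkb))$ and \eqref{eq:kappa} give
\[
|\Lim\Lambda(F(a))-\Lambda(F(0))|\leq L/k.
\]
Adding the three estimates completes the proof.
\end{proof}

\section{An isomorphic condition for $w^*$-fixed point property}\label{sec:fpp}

This section contains the fixed point theorem on which our example rests. Its assumption says that long null trees have small sums, apart from a contribution measured by one functional.

\begin{dfn}\label{def:S}
A Banach space $X$ has property $(S)$ if there are $\Lambda\in X^{**}$ and positive numbers $\omega(n)$, with $\omega(n)/n\to0$, such that every null tree $v_1,\dots,v_n$ in $X^*$ satisfies
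\[
\Lim\Big\|\sum_{l=1}^nv_l\Big\|\leq\omega(n)\max_{l\leq n}\Lim\|v_l\|+\max_{j\leq n}\Big|\Lim\Lambda\Big(\sum_{l=1}^jv_l\Big)\Big|.
\]
\end{dfn}

Property $(S)$ is invariant under isomorphisms of $X$, because a change of norm only requires multiplying $\Lambda$ and $\omega$ by a constant.

From now on in this section, $K\subset X^*$ is a nonempty convex $w^*$-compact set of diameter $D$, and $T:K\to K$ is nonexpansive. We recall the classical resolvents of $T$. For $a\in K$ and $n\in\N$, the contraction principle gives a unique $R_na\in K$ with
\[
R_na=\frac1{n!}\,a+\Big(1-\frac1{n!}\Big)TR_na .
\]
It follows directly from this equation that $R_1$ is the identity, that each $R_n$ is nonexpansive, and that
\begin{equation}\label{eq:res}
\|TR_na-R_na\|\leq D/n!,\qquad\|R_na-a\|\leq n!\,\|Ta-a\|.
\end{equation}
For nonexpansive maps $R,R'$ we have $\|RR'y-y\|\leq\|R'y-y\|+\|Ry-y\|$. Taking $y=R_na$ and using $1!+\dots+(n-1)!\leq2(n-1)!$, we get $\|R_1\cdots R_{n-1}y-y\|\leq2D/n$. Therefore
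\begin{equation}\label{eq:chain}
\|Tz-z\|\leq5D/n\qquad\text{for every }z\in R_1R_2\cdots R_n(K).
\end{equation}

For $x\in K$ we put
\[
r(x)=\sup_{\delta>0}\ \inf\left\{\|x-y\|:y\in K,\ \|Ty-y\|\leq\delta\right\}.
\]
The function $r$ is finite and $1$-Lipschitz, and $\|Tx-x\|\leq2r(x)$. Our goal is to halve $r(x)$ by moving $x$ a distance comparable with $r(x)$. We begin with an array of approximate fixed points that depends only slightly on each variable.

\begin{lem}\label{lem:cone}
Let $x\in K$, $\rho=r(x)$ and $k\in\N$. There is a $K$-valued $k$-array $G$ such that
\begin{enumerate}
\item[(a)] $\Lim\|TG-G\|=0$;
\item[(b)] the set consisting of $x$ and the values of $G$ has diameter at most $2\rho$;
\item[(c)] the differences $d_1,\dots,d_k$ of $G$ satisfy $\|d_i\|\leq4\rho/k$ everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $y_j\in K$ with $\|Ty_j-y_j\|\to0$ and $\|y_j-x\|\to\rho$. The set
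\[
C=\{z\in K:\limsup_j\|z-y_j\|\leq\rho\}
\]
is convex, contains $x$ and has diameter at most $2\rho$. By \eqref{eq:res} it is invariant under every $R_n$. Put $G_k(m_k)=R_{m_k}x$ and, for $i=k-1,\dots,1$,
\[
G_i(m_i,\dots,m_k)=R_{m_i}\Big(\frac{x+(k-i)\,G_{i+1}(m_{i+1},\dots,m_k)}{k-i+1}\Big).
\]
All these points belong to $C$. Hence $G=G_1$ satisfies (b), and (a) follows from \eqref{eq:res}.

For $i<k$, we compare $G_i$ with $R_{m_i}G_{i+1}$ and use \eqref{eq:res} to obtain
\[
\|G_i-G_{i+1}\|\leq\frac{2\rho}{k-i+1}+\frac{D\,m_i!}{m_{i+1}!}.
\]
Moreover, $G$ is obtained from $G_i$ by a map which depends only on $m_1,\dots,m_{i-1}$ and has Lipschitz constant at most
\[
\prod_{l<i}\frac{k-l}{k-l+1}=\frac{k-i+1}{k}.
\]
So replacing $m_i$ by $m_i'$ changes $G$ by at most $4\rho/k+D(m_i!+m_i'!)/m_{i+1}!$ if $i<k$, and by at most $2\rho/k$ if $i=k$. Taking $w^*$-limits in $m_k,\dots,m_{i+1}$, and then in $m_i'$, gives (c).
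\end{proof}

We now introduce the alternation of limits and resolvents. The operator $E$ preserves $K$-valued arrays, and we let $R_n$ act on them pointwise. If $G$ is a $K$-valued $N$-array and $a=(a_1,\dots,a_\nu)$ is a sequence of nonnegative integers with sum $N$, we put
\[
\langle G,a\rangle=R_1E^{a_1}R_2E^{a_2}\cdots R_\nu E^{a_\nu}G\in K.
\]

To compare two such points we interlace the variables. Let $G'$ be a $K$-valued $N'$-array. A \emph{shuffle} is a partition $\pi=(A,B)$ of $\{1,\dots,N+N'\}$ with $|A|=N$ and $|B|=N'$. For $m\in\N^{N+N'}$, let $m_A$ and $m_B$ be the subtuples indexed by $A$ and $B$, in their natural order. We put
\[
D_\pi(G,G')=\Lim\|G(m_A)-G'(m_B)\|.
\]
Let $a'=(a_1',\dots,a_\nu')$ be a sequence of nonnegative integers with sum $N'$. The shuffle is \emph{adapted} to $(a,a')$ if $\{1,\dots,N+N'\}$ splits into $\nu$ consecutive, possibly empty, segments, the $n$-th of which consists of $a_n$ elements of $A$ and $a_n'$ elements of $B$.

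\begin{lem}\label{lem:shuffle}
With the above notation, the following hold.
\begin{enumerate}
\item[(a)] If $\pi$ is adapted to $(a,a')$, then $\|\langle G,a\rangle-\langle G',a'\rangle\|\leq D_\pi(G,G')$.
\item[(b)] If $\Lim\|TG-G\|=0$, then appending zeros to $a$ does not change $\langle G,a\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi'$ be the shuffle obtained by deleting the last segment. Taking $w^*$-limits of $G(m_A)-G'(m_B)$ in the variables of that segment replaces $G$ by $E^{a_\nu}G$ and $G'$ by $E^{a_\nu'}G'$. By \eqref{eq:lsc} and the nonexpansiveness of $R_\nu$,
\[
D_{\pi'}\big(R_\nu E^{a_\nu}G,\,R_\nu E^{a_\nu'}G'\big)\leq D_\pi(G,G').
\]
Repeating this for the remaining segments proves (a).

Appending zeros to $a$ amounts to replacing $G$ by $\widetilde G=R_{\nu+1}\cdots R_{\nu+p}G$. Under the assumption of (b), \eqref{eq:res} gives $\Lim\|\widetilde G-G\|=0$. This relation is preserved when $E$ or a resolvent is applied to both arrays. Hence $\langle\widetilde G,a\rangle=\langle G,a\rangle$.
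\end{proof}

The following lemma is the central step. It turns the asymptotic estimate $(S)$ into a Lipschitz map defined on the whole of $\Delta$.

\begin{lem}\label{lem:key}
Let $X$ have property $(S)$. Let $x\in K$, $\rho=r(x)$, $L=4\rho\|\Lambda\|$ and $k\in\N$. Then there are an $L$-Lipschitz map $F:\Delta\to K$ and points $H=H(n_1,\dots,n_k)\in K$, defined for $n_1<\dots<n_k$, such that
\begin{enumerate}
\item[(a)] $\|TH-H\|\leq5D/n_1$;
\item[(b)] $\|H-x\|\leq4\rho$;
\item[(c)] $\|F(u(n_1,\dots,n_k))-H\|\leq\left(4\rho\,\omega(2k)+L\right)/k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ and $d_1,\dots,d_k$ be given by Lemma \ref{lem:cone}. Put $z=E^kG$ and $\tau_i=\Lim\Lambda(d_i)$. Let $\varphi:[0,1]\to\mathbb{R}$ be affine on each interval $[\frac{i-1}k,\frac ik]$, with $\varphi(0)=0$ and $\varphi(i/k)=\tau_1+\dots+\tau_i$. Since $|\tau_i|\leq L/k$, the function $\varphi$ is $L$-Lipschitz.

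\textbf{Step 1.} (\emph{Averaged arrays.}) For $P\in\N$ and $N=kP$, we define the $K$-valued $N$-array
\begin{equation}\label{eq:theta}
\Theta_P(m_1,\dots,m_N)=\frac1P\sum_{q=1}^PG(m_q,m_{P+q},\dots,m_{(k-1)P+q}).
\end{equation}
Thus $\Theta_1=G$. We have $\Theta_P=z+v_1+\dots+v_N$, where
\[
v_{(i-1)P+q}=\frac1P\,d_i(m_q,\dots,m_{(i-1)P+q})\qquad(1\leq i\leq k,\ 1\leq q\leq P).
\]
These arrays form a null tree, and
\[
\|v_l\|\leq4\rho/N,\qquad\Lim\Lambda(v_1+\dots+v_l)=\varphi(l/N).
\]

Let $\pi=(A,B)$ be a shuffle with $|A|=|B|=N$, and put
\[
e(\pi)=\max_j\big|\,|A\cap[1,j]|-|B\cap[1,j]|\,\big|.
\]
The array $\Theta_P(m_A)-\Theta_P(m_B)$ is the sum of a null tree of length $2N$. Indeed, we put $v_l(m_A)$ at the $l$-th place of $A$ and $-v_l(m_B)$ at the $l$-th place of $B$. The value of $\Lim\Lambda$ on the $j$-th partial sum of this tree is
\[
\varphi\big(|A\cap[1,j]|/N\big)-\varphi\big(|B\cap[1,j]|/N\big).
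\]
Hence property $(S)$ yields
\begin{equation}\label{eq:est}
D_\pi(\Theta_P,\Theta_P)\leq\frac{4\rho\,\omega(2N)+L\,e(\pi)}{N}.
\end{equation}

\textbf{Step 2.} (\emph{The map $F$.}) Let $\mu\in\Delta$ be supported in $[1,P]$. Let $a(\mu)=(a_1,\dots,a_P)$ be the sequence of nonnegative integers determined by
\[
a_1+\dots+a_n=\lfloor N\mu([1,n])\rfloor\qquad(n\leq P).
\]
Its sum is $N$, and we put $F_P(\mu)=\langle\Theta_P,a(\mu)\rangle$.

Let $\mu'$ be another such measure. We build a shuffle $\pi$ adapted to $(a(\mu),a(\mu'))$ as follows. In each segment we alternate elements of $A$ and $B$ until one quota is exhausted, and then we add the remaining elements. At the ends of the segments, the numbers of elements of $A$ and $B$ used so far differ by at most $N\|\mu-\mu'\|_{\Kol}+1$. Inside a segment this difference first stays within $1$ of its initial value, and then moves monotonically to its final value. So $e(\pi)\leq N\|\mu-\mu'\|_{\Kol}+2$. By Lemma \ref{lem:shuffle}(a) and \eqref{eq:est},
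\[
\|F_P(\mu)-F_P(\mu')\|\leq L\|\mu-\mu'\|_{\Kol}+\frac{4\rho\,\omega(2N)+2L}{N}.
\]
The last term tends to $0$ as $P\to\infty$. Therefore
\[
F(\mu)=\wlim_{P\to\U}F_P(\mu)
\]
defines an $L$-Lipschitz map from $\Delta$ into $K$.

\textbf{Step 3.} (\emph{The points $H$.}) Let $n_1<\dots<n_k\leq P$, and let $c=(c_1,\dots,c_P)$ be the indicator sequence of $\{n_1,\dots,n_k\}$. We put $H=\langle G,c\rangle$. By Lemma \ref{lem:shuffle}(b), this point does not depend on $P$. It belongs to $R_1\cdots R_{n_1}(K)$, so (a) follows from \eqref{eq:chain}.

Lemma \ref{lem:shuffle}(b) also gives $\langle G,(k,0,\dots,0)\rangle=R_1z=z$. By Lemma \ref{lem:cone}(b), we have $\|z-x\|\leq2\rho$ and $D_\pi(G,G)\leq2\rho$ for every shuffle $\pi$. Hence $\|H-z\|\leq2\rho$ by Lemma \ref{lem:shuffle}(a), and (b) follows.

Finally, let $\mu=u(n_1,\dots,n_k)$. Then $a(\mu)=Pc$. Take a shuffle $\pi$ adapted to $(Pc,c)$. Its $n_i$-th segment contains the $i$-th variable of each of the $P$ summands in \eqref{eq:theta}, and the $i$-th variable of $G$. So $\pi$ induces, between the $q$-th summand and $G$, a shuffle $\pi_q$ with $e(\pi_q)=1$. By Lemma \ref{lem:shuffle}(a) and the case $P=1$ of \eqref{eq:est},
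\[
\|F_P(\mu)-H\|\leq D_\pi(\Theta_P,G)\leq\frac1P\sum_{q=1}^PD_{\pi_q}(G,G)\leq\frac{4\rho\,\omega(2k)+L}{k}.
\]
Letting $P\to\U$, we obtain (c).
\end{proof}

\begin{thm}\label{thm:fpp}
Let $X$ be a Banach space with property $(S)$ such that $X^*$ contains no isomorphic copy of $c_0$. Then $Y^*$ has the $\sigma(Y^*,Y)$-fpp for every Banach space $Y$ isomorphic to $X$.
\end{thm}

\begin{proof}
Both assumptions are invariant under isomorphisms, so we may take $Y=X$. Let $K$ and $T$ be as above. Since $\omega(n)/n\to0$, we can fix $k$ with
\begin{equation}\label{eq:k}
\frac4k\Big(\omega(2k)+\|\Lambda\|\big(1+\omega(k)+3\|\Lambda\|\big)\Big)\leq\frac12 .
\end{equation}

Let $x\in K$, and let $\rho$, $L$, $F$ and $H$ be as in Lemma \ref{lem:key}. Put
\[
W(n_1,\dots,n_k)=F(u(n_1,\dots,n_k)),\qquad x'=E^kW\in K.
\]
Changing one variable moves $u(n_1,\dots,n_k)$ by at most $1/k$. Hence the differences of $W$ have norm at most $L/k$. We apply $(S)$ to these differences, and we estimate their partial sums by \eqref{eq:diff} and Theorem \ref{thm:conc}. This gives
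\[
\Lim\|W-x'\|\leq\frac{L\left(\omega(k)+3\|\Lambda\|\right)}{k}.
\]
By Lemma \ref{lem:key}(c) and \eqref{eq:k}, it follows that $\Lim\|H-x'\|\leq\rho/2$. By Lemma \ref{lem:key}(a) and (b), we also have $\Lim\|TH-H\|=0$ and $\|H-x\|\leq4\rho$. Therefore
\[
r(x')\leq\tfrac12\,r(x),\qquad\|x'-x\|\leq5\,r(x).
\]

Starting from any $x_0\in K$, we obtain points $x_j\in K$ with $r(x_j)\leq2^{-j}r(x_0)$ and $\|x_{j+1}-x_j\|\leq5\cdot2^{-j}r(x_0)$. They converge in norm to a point of $K$ at which $r$ vanishes. This point is fixed by $T$.
\end{proof}

\section{Stability of $w^*$-fixed point property in nonreflexive spaces}\label{sec:ex}

We now exhibit a nonreflexive space to which Theorem \ref{thm:fpp} applies. Afterwards we examine what limits examples of this kind.

Let $\mathcal T$ be Tsirelson's original space (see \cite{Tsirelson,CS}; it is denoted by $T^*$ in \cite{CS}). We need only the following facts. The space $\mathcal T$ is reflexive and has a normalized $1$-unconditional basis $(t_n)$. Moreover,
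\begin{equation}\label{eq:ts}
\|y_1+\dots+y_n\|_{\mathcal T}\leq2\max_l\|y_l\|_{\mathcal T}
\end{equation}
whenever $y_1,\dots,y_n$ are successive blocks supported in $[n,\infty)$.

We apply to $\mathcal T$ the James-type construction of Bellenot, Haydon and Odell \cite{BHO}. For a real sequence $z$ and a finite interval $I\subset\N$, put $z(I)=\sum_{n\in I}z(n)$. Let $Z$ be the Banach space of all sequences for which
\[
\|z\|=\sup_{\mathcal P}\Big\|\sum_{I\in\mathcal P}z(I)\,t_{\min I}\Big\|_{\mathcal T}<\infty,
\]
where $\mathcal P$ runs over the finite families of pairwise disjoint finite intervals. The unit vectors $e_n$ have norm one, the initial coordinate projections are contractive, and $|z(I)|\leq\|z\|$. Let $X\subset Z^*$ be the closed linear span of the coordinate functionals. Parts (a) and (c) of the next lemma are standard features of this construction; we include their short proofs.

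\begin{lem}\label{lem:Z}
The spaces $Z$ and $X$ have the following properties.
\begin{enumerate}
\item[(a)] The sequence $(e_n)$ is a boundedly complete basis of $Z$. Hence $Z=X^*$, and $s(z)=\sum_nz(n)$ defines a functional $s\in Z^*$.
\item[(b)] If $v_1,\dots,v_n\in Z$ are successive blocks supported in $[n,\infty)$, then
\[
\Big\|\sum_{l=1}^nv_l\Big\|\leq12\max_{l\leq n}\|v_l\|+10\max_{j\leq n}|s(v_1+\dots+v_j)|.
\]
\item[(c)] $X$ has codimension one in $X^{**}=Z^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $z\in Z$, and let $\varepsilon_n$ be the supremum defining $\|z\|$, restricted to families of intervals contained in $[n,\infty)$. At most one interval of a family meets both $[1,n)$ and $[n,\infty)$. Hence $\|z\mathbf 1_{[n,\infty)}\|\leq2\varepsilon_n$. If $\varepsilon_n$ did not tend to $0$, successive families would give a block sequence in $\mathcal T$, bounded away from $0$, whose partial sums have norm at most $\|z\|$. This is impossible, because a basis of a reflexive space is boundedly complete. So $(e_n)$ is a monotone basis of $Z$. It is boundedly complete by the definition of $Z$, and therefore $Z=X^*$ (see \cite[Proposition 1.b.4]{LT}). The assertion about $s$ follows from $|z(I)|\leq\|z\|$.

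(b) Let $M$ and $S$ denote the two maxima, and let $v=\sum_lv_l$. Let $J_l$ be the smallest interval containing the support of $v_l$, and fix a family $\mathcal P$. The intervals of $\mathcal P$ contained in $J_l$ contribute a vector of $\mathcal T$ which is supported in $J_l$ and has norm at most $M$. By \eqref{eq:ts}, the sum of these vectors has norm at most $2M$.

Every other $I\in\mathcal P$ with $v(I)\neq0$ contains an endpoint of some $J_l$. So there are at most $2n$ such intervals, and at most one of them has $\min I<n$. Each of them covers some consecutive blocks entirely and at most two more blocks in part. Hence $|v(I)|\leq2S+2M$. We split those with $\min I\geq n$ into two groups of at most $n$ intervals and apply \eqref{eq:ts} to each group. The total contribution of the intervals in this paragraph is then at most $(1+2+2)(2S+2M)$, and (b) follows.

(c) The sequence $(e_n)$ is $w^*$-null and $s(e_n)=1$, so $s\notin X$. By (b), a bounded block sequence in $\ker s$ is weakly null, since sums of any number of sufficiently late terms are uniformly bounded. Let $f\in Z^*$. Applying this to differences of unit vectors, we see that $\alpha=\lim_nf(e_n)$ exists. Let $(v_l)$ be a bounded block sequence, and choose $p_l$ in the support of $v_l$. Then
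\[
(f-\alpha s)(v_l)=f\big(v_l-s(v_l)e_{p_l}\big)+s(v_l)\big(f(e_{p_l})-\alpha\big)\longrightarrow0.
\]
Thus the norm of $f-\alpha s$ on the span of $\{e_j:j\geq n\}$ tends to $0$, which means that $f-\alpha s\in X$.
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{thm:main}
The space $X$ is separable and nonreflexive, and $\gamma^*(X)=\infty$. Moreover, if $Y$ is any Banach space such that $Y^*$ is isomorphic to $X^*$, then $Y^*$ has the $\sigma(Y^*,Y)$-fpp.
\end{thm}

\begin{proof}
By Lemma \ref{lem:Z}, $X$ is separable and nonreflexive. Its dual $Z$ is a separable dual space, so it does not contain $c_0$ (see \cite[Proposition 2.e.8]{LT}).

We check that $X$ has property $(S)$ with $\omega(n)=12$ and $\Lambda=10s$. Let $v_1,\dots,v_n$ be a null tree in $Z$, and let $\varepsilon>0$. Consider the set $\Omega$ of those $m\in\N^n$ at which each of the functions $\|v_l\|$, $s(v_1+\dots+v_j)$ and $\|v_1+\dots+v_n\|$ is within $\varepsilon$ of its iterated limit. Then $\Lim\mathbf 1_\Omega=1$. Hence we can reach a point of $\Omega$ by choosing $m_1,\dots,m_n$ one after another, each freely from a member of $\U$ determined by the previous choices. Since $Ev_l=0$, we can also make $v_l(m_1,\dots,m_l)$ arbitrarily small on any prescribed finite set of coordinates. In this way we find $m\in\Omega$ at which $v_1,\dots,v_n$ are within $\varepsilon$ of successive blocks supported in $[n,\infty)$. Applying Lemma \ref{lem:Z}(b) to these blocks and letting $\varepsilon\to0$ gives $(S)$. By Theorem \ref{thm:fpp}, $\gamma^*(X)=\infty$.

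Now let $Y^*$ be isomorphic to $Z$. By Lemma \ref{lem:Z}(c), $Z$ has codimension one in $Z^{**}=Z\oplus X^\perp$. Since $Y^{***}=Y^*\oplus Y^\perp$, the space $Y$ is a closed hyperplane of $Y^{**}$, which is isomorphic to $Z^*$. Any two closed hyperplanes of a Banach space are isomorphic. Hence $Y$ is isomorphic to $X$, and Theorem \ref{thm:fpp} applies.
\end{proof}

No such example exists among separable Lindenstrauss spaces or spaces with an unconditional basis, because in the nonreflexive case their duals contain $\ell_1$. To see why this matters, it suffices to combine Lim's example with the method of renorming used in \cite{CMPP1,CMPP2}.

\begin{prop}\label{prop:l1}
Let $X$ be a separable Banach space such that $X^*$ contains an isomorphic copy of $\ell_1$. For every $\varepsilon>0$ there is a space $Y$ with $d(X,Y)\leq2(1+\varepsilon)$ such that $Y^*$ fails the $\sigma(Y^*,Y)$-fpp.
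\end{prop}

\begin{proof}
By a theorem of Johnson and Rosenthal \cite[Proposition 2.e.9]{LT}, $X$ has a quotient isomorphic to $c_0$. So $X^*$ contains a $w^*$-null sequence equivalent to the basis of $\ell_1$, and its normalized block sequences are $w^*$-null as well. James's distortion theorem \cite[Proposition 2.e.3]{LT} then gives a $w^*$-continuous operator $U:\ell_1=c_0^*\to X^*$ with
\[
(1+\varepsilon)^{-1}\|a\|_1\leq\|Ua\|\leq\|a\|_1 .
\]
Let $B$ be the unit ball of the dual norm $\max\{\|a^+\|_1,\|a^-\|_1\}$ on $\ell_1$. For this norm, $a\mapsto(1-\sum_ia_i,a_1,a_2,\dots)$ is a fixed point free isometry of the positive part of $B_{\ell_1}$ (see \cite{Lim}). The set
\[
\mathrm{conv}\left((1+\varepsilon)^{-1}B_{X^*}\cup U(B)\right)
\]
is $w^*$-compact, lies between $(1+\varepsilon)^{-1}B_{X^*}$ and $2B_{X^*}$, and meets $U(\ell_1)$ exactly in $U(B)$. It is the dual ball of the required renorming of $X$.
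\end{proof}

In Theorem \ref{thm:main} the norm of $Y^*$ has to be a dual norm, as the next proposition shows. The use of diagonal operators along a basic sequence that is not boundedly complete comes from the work of Fonf, Lin and Wojtaszczyk \cite{FLW} on mean ergodicity. We adapt their idea and keep track of the constant and of the $w^*$-topology.

\begin{prop}\label{prop:all}
Let $V$ be a nonreflexive Banach space and let $\varepsilon>0$. There are a norm $|\cdot|$ on $V$ with $\|\cdot\|\leq|\cdot|\leq(2+\varepsilon)\|\cdot\|$, a nonempty bounded closed convex set $C\subset V$, and an affine $|\cdot|$-nonexpansive mapping $T:C\to C$ without fixed points. If $V=X^*$ with $X$ separable, then $C$ can be chosen $\sigma(X^*,X)$-compact.
\end{prop}

\begin{proof}
Fix $\Phi\in V^{**}\setminus V$ and $\delta>0$ with $(1+\delta)^2\leq1+\varepsilon$, and put $x_0=0$. Given $x_1,\dots,x_{m-1}\in V$, let $V_m=\mathrm{span}\{x_1,\dots,x_{m-1},\Phi\}$. Choose a finite set $A_m\subset B_{V^*}$, containing the sets chosen before, with
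\[
\|v\|\leq(1+\delta)\max_{f\in A_m}|v(f)|\qquad(v\in V_m).
\]
The principle of local reflexivity \cite{JRZ} gives an operator $S_m:V_m\to V$ of norm at most $1+\delta$ which is the identity on $V_m\cap V$ and satisfies $f(S_m\Phi)=\Phi(f)$ for $f\in A_m$. Put $x_m=S_m\Phi$.

For $n\geq m$, the vectors $x_n$ and $\Phi$ agree on $A_m$. Hence every finite sum satisfies
\begin{equation}\label{eq:plr}
\Big\|\sum_{n<m}c_nx_n+\Big(\sum_{n\geq m}c_n\Big)\Phi\Big\|\leq(1+\delta)\Big\|\sum_nc_nx_n\Big\|.
\end{equation}
Applying $S_m$, we see that $\Pi_mx_n=x_{\min\{m,n\}}$ defines an operator of norm at most $1+\varepsilon$ on $V_0=\overline{\mathrm{span}}\{x_n\}$. Put $g_n=x_n-x_{n-1}$. By \eqref{eq:plr} with $m=n$, we have $(1+\delta)\|g_n\|\geq\mathrm{dist}(\Phi,V)>0$. Thus $(g_n)$ is a basis of $V_0$, bounded away from $0$, whose basis projections are the $\Pi_m$.

Put $\Pi_0=0$ and $|y|=\sup_{m\geq0}\|y-\Pi_my\|$ for $y\in V_0$. The formula
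\[
|v|=\inf_{y\in V_0}\big(|y|+(2+\varepsilon)\|v-y\|\big)
\]
extends this norm to $V$ with the required bounds. The affine maps $T_my=y-\Pi_my+x_m$ are $|\cdot|$-nonexpansive on $V_0$, and $T_mx_n=x_{\max\{m,n\}}$. So $T=\sum_{m\geq1}2^{-m}T_m$ is a nonexpansive self-mapping of $C=\overline{\mathrm{conv}}\{x_n:n\geq0\}$. If $y=\sum_ny_ng_n$ were a fixed point, its $n$-th coordinate would satisfy $\sum_{m\geq n}2^{-m}(1-y_n)=0$. Then $y_n=1$ for all $n$, which is impossible.

If $V=X^*$ with $X$ separable, we take $\Phi\in X^\perp\setminus\{0\}$ and include in $A_m$ the $m$-th term of a dense sequence in $B_X$. Then $(x_n)$ is $w^*$-null. So $C$ is the image of the positive part of $B_{\ell_1}$ under the $w^*$-continuous operator $a\mapsto\sum_na_nx_n$ on $c_0^*$, and it is $w^*$-compact.
\end{proof}

\begin{rem}
By Proposition \ref{prop:all} and \cite{OpenAI}, a Banach space has the fpp for every equivalent norm if and only if it is reflexive. Theorem \ref{thm:main} shows that the analogous statement for the $w^*$-fpp is false. The constant $2$ in Proposition \ref{prop:l1} and in the last assertion of Proposition \ref{prop:all} is optimal, by Soardi's theorem for $c_0$.
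\end{rem}

\begin{rem}
Theorem \ref{thm:fpp} gives only a sufficient condition. The space $\mathcal T$ has $\gamma^*(\mathcal T)=\infty$ by \cite{OpenAI}, but it fails $(S)$: by \eqref{eq:ts}, the sum of $n$ late coordinate functionals has norm at least $n/2$, while these functionals are weakly null. We do not know a linear characterization of all the spaces $X$ with $\gamma^*(X)=\infty$.
\end{rem}

\end{document}
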